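\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\sz}{\mathrm{sz}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\pf}{\noindent\textit{Proof}.\hspace{2mm}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Ramified recursive functions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that ramified recurrence on trees defines exactly the primitive recursions in which the number of distinct subtrees and the height both stay polynomially bounded, and that two tiers suffice.
This settles the completeness problem of N. Danner and J. Royer: ramified recurrence is incomplete for polynomial time, as they conjectured, but their proposed witness, the height of a tree, is definable.
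For predicates, completeness is equivalent to ${\sf P}={\sf NC}$.
\end{abstract}

\section{Introduction}

Bellantoni and Cook \cite{BC} and Leivant \cite{Leivant93,Leivant95} showed that the size bounds in Cobham's definition \cite{Cobham} of polynomial time on words can be traded for a discipline on variables.
In a function $f(\vec{x}/\vec{a})$, recursion may run on the \textit{normal} arguments $\vec{x}$, while the result of a recursive call may only fill the place of one of the \textit{safe} arguments $\vec{a}$.
Leivant's ramified recurrence has a sequence of tiers instead of these two kinds of arguments.

The discipline makes sense on any free algebra, for instance on binary trees.
There it is sound for polynomial time, provided that equal subtrees are shared \cite{DMZ,AD}.
It has remained open which functions on trees it defines.
Danner and Royer \cite{DR22} conjectured that it misses some feasible structural recursions, and suspected that it misses the height
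\[
\hgt(\langle l,r\rangle)=1+\max\{\hgt(l),\hgt(r)\}.
\]
Both numbers on the right are safe.
Comparing them takes a loop about as long as the height, and no normal argument of that length is in sight.

We approach the question through Arai's predicatively computable set functions \cite{Arai}.
Arai measures a set by the cardinality of its transitive closure, and treats safe arguments as names, which can be passed around but not traversed.
A function then adds only polynomially many new objects to those in its safe arguments.
In particular a recursion can carry the whole table of its earlier values as one safe object.
We use this idea in both directions.
The additive bound limits what ramified recurrence can do on trees, and safe tables indexed by the distinct subtrees of the input allow us to reach that limit.

On sets, the rank, the test for equality and the look-up in a table come almost for free from union, the conditional on $\in$ and separation.
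On trees none of these is given, since one step reads a safe tree only to a bounded depth.
Recovering them is the main work of this paper.

Section \ref{sec:GRSR} reviews the class {\sf GRSR} of ramified recursive functions and the problem.
A small two-tier fragment {\sf SI} is singled out in section \ref{sec:SI}.
In section \ref{sec:height} we define the height in {\sf SI}, cf.\ Theorem \ref{th:height}, and in section \ref{sec:names} we construct names for subtrees and arrays indexed by them, cf.\ Lemma \ref{lem:array}.
In section \ref{sec:bounded} we prove that {\sf SI} and {\sf GRSR} both coincide with the class of primitive recursions of polynomial size and polynomial height, cf.\ Theorem \ref{th:main}.
This extends the Bellantoni--Cook theorem to every free algebra with a branching constructor.
Incompleteness for functions follows from the height bound alone, cf.\ Corollary \ref{cor:incomplete}.
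Incompleteness for predicates turns out to be equivalent to ${\sf P}\neq{\sf NC}$, cf.\ Corollary \ref{cor:NC}.

\section{Ramified recursive functions}\label{sec:GRSR}

Fix a finite set of constructors which contains a constant $0$ and a constructor $c_{*}$ of arity at least two.
A \textit{tree} is a closed term.
Constants have height $0$, and $\hgt(c(z_{1},\ldots,z_{k}))=1+\max_{i}\hgt(z_{i})$ for $k>0$.
For a list $\vec{x}$ of trees let $\Sub(\vec{x})$ be the set of all subtrees of the $x_{i}$, the $x_{i}$ included, and put
\[
\sz(\vec{x}):=card(\Sub(\vec{x})),\qquad \hgt(\vec{x}):=\max_{i}\hgt(x_{i})\qquad(\max\emptyset:=0).
\]
The \textit{size} $\sz$ is the counterpart of Arai's measure.
For lists of a fixed length, $\sz(\vec{x})\leq 2^{O(\hgt(\vec{x})+1)}$.
All polynomials below have natural number coefficients.

Let $\langle a,b\rangle:=c_{*}(a,b,0,\ldots,0)$.
\textit{Binary trees} are those built from $0$ by this pairing, and $[a_{1},\ldots,a_{k}]:=\langle a_{1},\langle\cdots\langle a_{k},0\rangle\cdots\rangle\rangle$.
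The \textit{numeral} $\bar{n}$ is the list of $n$ zeros.
A \textit{string} is a list of bits $\bar{0},\bar{1}$, and $\epsilon$ is the empty string.

Trees are presented to machines by DAGs, that is, by acyclic graphs with a list of roots, in which each node has a constructor as its label and an ordered list of successors.
A DAG is \textit{reduced} if each node is reachable from a root and different nodes denote different trees.
A reduced DAG for $\vec{x}$ has $\sz(\vec{x})$ nodes.
A function $f$ is \textit{polynomial time computable} if a DAG for $f(\vec{x})$ can be computed in polynomial time from any reduced DAG for $\vec{x}$.

Avanzini and Dal Lago \cite{AD} define the class {\sf GRSR} (general ramified simultaneous recurrence) by the following schemes.
The notation $f:(\vec{p})\to m$ assigns natural numbers, called \textit{tiers}, to the arguments and to the value of $f$.

\begin{description}
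\item[(Constructor)]
$c:(m,\ldots,m)\to m$.

\item[(Projection)]
$\mbox{proj}_{i}:(\vec{p})\to p_{i}$.

\item[(Composition)]
If $h:(p'_{1},\ldots,p'_{k})\to m$ and $g_{i}:(\vec{p})\to p'_{i}$, then $f:(\vec{p})\to m$, where
\[
f(\vec{y})=h(g_{1}(\vec{y}),\ldots,g_{k}(\vec{y})).
\]

\item[(Cases)]
If $h_{c}:(p,\ldots,p,\vec{p}\,')\to m$ for each $c$, then $f:(p,\vec{p}\,')\to m$, where
\[
f(c(\vec{z}),\vec{y})=h_{c}(\vec{z},\vec{y}).
\]

\item[(Recursion)]
If $p>m$ and $h_{j,c}:(p,\ldots,p,m,\ldots,m,\vec{p}\,')\to m$ for all $j,c$, then $f_{j}:(p,\vec{p}\,')\to m$ for each member of the list $\vec{f}$ defined by
\[
f_{j}(c(z_{1},\ldots,z_{k}),\vec{y})=h_{j,c}(\vec{z},\vec{f}(z_{1},\vec{y}),\ldots,\vec{f}(z_{k},\vec{y}),\vec{y}).
\]
\end{description}

The same schemes without tiers give the \textit{primitive recursive definitions}.
The following is known.

\begin{enumerate}
\item
On binary words, ramified recurrence defines exactly the polynomial time computable functions, and two tiers suffice \cite{Leivant95}.

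\item
On trees, each function in {\sf GRSR} is polynomial time computable.
This is due to Dal Lago, Martini and Zorzi \cite{DMZ} without simultaneous recursion, and to \cite{AD} in general.

\item
Danner and Royer \cite{DR12,DR22} study a normal/safe calculus $RS^{-}_{1}$ with iteration on trees.
Call a structural recursion \textit{feasible} if its bottom-up evaluation on DAGs takes polynomial time.
They show in \cite{DR22} that $x\mapsto\overline{\sz(x)}$ is computed by a feasible structural recursion, and that $RS^{-}_{1}$ becomes complete for such recursions when this function is added as a primitive.

\item
Ramified recursion on trees has also been used to characterize {\sf NC} \cite{Leivant98,BKMO}.
Those results rest on other schemes, in which parameters may change in a recursive call.
\end{enumerate}

\noindent
{\bf Problem} (Danner and Royer \cite{DR22}).
Is each function computed by a feasible structural recursion in {\sf GRSR}? Is the height?
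\\

The second question has a cheap answer if three tiers are allowed, because {\bf (Cases)} does not relate $p$ to $m$.
Truncated subtraction of numerals has tiers $(1,1)\to 0$, so the maximum has tiers $(1,1)\to 1$, and the height has tiers $(2)\to 1$.
This definition runs a recursion on the result of a recursive call, which normal/safe systems forbid.
We therefore answer the question in a system weak enough to lie inside $RS^{-}_{1}$ as well as inside the two-tier part of {\sf GRSR}.

\section{Safely iterated functions}\label{sec:SI}

The class {\sf SI} of \textit{safely iterated functions} $f(\vec{x}/\vec{a})$ is generated from the safe projections $f(\vec{x}/\vec{a})=a_{i}$ and the constructors $f(\vec{x}/\vec{a})=c(\vec{a})$ by three schemes.

\begin{description}
\item[(Safe Cases)]
\[
f(\vec{x}/c(\vec{b}),\vec{a})=h_{c}(\vec{x}/\vec{b},\vec{a}).
\]

\item[(Safe Composition)]
\[
f(\vec{x}/\vec{a})=h(\vec{x}/g_{1}(\vec{x}/\vec{a}),\ldots,g_{k}(\vec{x}/\vec{a})).
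\]

\item[(Safe Iteration)]
$f(\vec{x}/\vec{a})=F(x_{i})$, where
\[
F(c(z_{1},\ldots,z_{k}))=h_{c}(\vec{x}/\vec{a},F(z_{1}),\ldots,F(z_{k})).
\]
\end{description}

The normal arguments never change.
Nothing is substituted for them, and the step functions of an iteration do not receive the subtrees $z_{i}$.
We say that $f(\vec{x})$ is in {\sf SI} if $f(\vec{x}/-)$ is.

It is convenient to iterate over a single binary tree.
Give the constructors distinct numerals $\lceil c\rceil$, and put
\begin{gather*}
c(z_{1},\ldots,z_{k})^{\flat}:=[\lceil c\rceil,z_{1}^{\flat},\ldots,z_{k}^{\flat}],\qquad
X:=[0,x_{1}^{\flat},\ldots,x_{n}^{\flat}],\\
H:=\hgt(X),\qquad N:=\sz(X).
\end{gather*}
Then $\hgt(\vec{x})\leq H$, $\sz(\vec{x})\leq N$ and $2\leq N<2^{H+1}$.

From now on we suppress $\vec{x}$.
An operation on trees $\vec{a}$, which may depend on $\vec{x}$, is \textit{definable} if it is $\vec{a}\mapsto f(\vec{x}/\vec{a})$ for one $f\in{\sf SI}$ independent of $\vec{x}$.
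Operations may carry further safe parameters, which are not displayed, and we specify their values only on the arguments of interest.
A function $A$ on $\Sub(X)$ is given by a \textit{sweep} if there are definable $g$ and $k$ with
\[
A(0)=g,\qquad A(\langle l,r\rangle)=k(A(l),A(r)).
\]

\begin{proposition}\label{prp:basic}
\begin{enumerate}
\item\label{prp:basic1}
Each $f(\vec{x}/\vec{a})\in{\sf SI}$ has a {\sf GRSR} definition with tiers $(1,\ldots,1,0,\ldots,0)\to 0$ which uses only the tiers $0,1$ and no simultaneous recursion.

\item\label{prp:basic2}
The components of a pair are definable, and so is branching on whether a tree equals a fixed tree.
Hence reading, deleting and prefixing the first bit of a string are definable, and so are successor and predecessor on numerals.

\item\label{prp:basic3}
If $A$ is given by a sweep, then $A(X)$ is definable.

\item\label{prp:basic4}
Let $A$ be given by a sweep.
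Suppose that $B(0)$ is definable, and that $B(\langle l,r\rangle)$ is obtained by a definable operation from $A(l),A(r),B(l),B(r)$.
Then $B(X)$ is definable.
\end{enumerate}
\end{proposition}
\pf
\ref{prp:basic}.\ref{prp:basic1}.
This is an induction on the definition.
For {\bf (Safe Iteration)} define $F(z,\vec{x},\vec{a})$ by {\bf (Recursion)} on $z$, and substitute $x_{i}$ for $z$.

\noindent
\ref{prp:basic}.\ref{prp:basic2}.
Use {\bf (Safe Cases)} a bounded number of times.

\noindent
\ref{prp:basic}.\ref{prp:basic3}.
For each $c$, the value $A(c(\vec{z})^{\flat})$ is obtained from the values $A(z_{i}^{\flat})$ by a fixed composition of $g$ and $k$.
Thus $A(x_{i}^{\flat})$ is defined by {\bf (Safe Iteration)} on $x_{i}$, and one more composition gives $A(X)$.

\noindent
\ref{prp:basic}.\ref{prp:basic4}.
The function $u\mapsto\langle A(u),B(u)\rangle$ is given by a sweep.
\eop

Note that the step $k$ of a sweep may itself contain sweeps over all of $X$, with the safe arguments of $k$ as parameters.

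\section{The height of a tree}\label{sec:height}

A sweep sends one computation upwards from each leaf of $X$.
When two computations meet at a node, we want to continue the one which has run longer, but we cannot tell which it is.
Our remedy is to let all computations read the same safe string, one bit per step, and to decide each meeting by a round of matching pennies.
The string will be chosen so that a long computation keeps winning.

\begin{definition}\label{df:clock}
{\rm
For a string $w$ and $u\in\Sub(X)$ define a suffix $s_{w}(u)$ of $w$ as follows.
Put $s_{w}(0):=w$.
Let $u=\langle l,r\rangle$.
\begin{enumerate}
\item
If $s_{w}(l)=\epsilon$ or $s_{w}(r)=\epsilon$, then $s_{w}(u):=\epsilon$.
\item
Otherwise $l$ \textit{wins} if $s_{w}(l)$ and $s_{w}(r)$ begin with the same bit, and $r$ wins if they do not.
Then $s_{w}(u)$ is the string of the winner with its first bit deleted.
\end{enumerate}
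We say that $u$ \textit{exhausts} $w$ if $s_{w}(u)=\epsilon$, and that $w$ is a \textit{clock} if $X$ exhausts $w$.
}
\end{definition}

The function $s_{w}$ is given by a sweep with parameter $w$.
The empty string is a clock.
Although a clock is a safe object, it can drive a loop.

\begin{lemma}\label{lem:loop}
For each definable $G$ there is a definable operation which sends $(w,a)$ to the iterate $G^{|w|}(a)$ whenever $w$ is a clock.
\end{lemma}
\pf
A sweep computes at $u$ the pair
\[
\langle s_{w}(u),\,G^{|w|-|s_{w}(u)|}(a)\rangle.
\]
At a leaf this is $\langle w,a\rangle$.
If a child exhausts $w$, copy the pair of that child.
Otherwise take the pair of the winner, delete one bit from its first component, and apply $G$ to the second.
If $w$ is a clock, the second component at $X$ is $G^{|w|}(a)$.
\eop

Put $e_{w}(u):=0$ if $u$ does not exhaust $w$.
If it does, put $e_{w}(u):=1$ for $u=0$, and $e_{w}(u):=1+\max\{e_{w}(l),e_{w}(r)\}$ for $u=\langle l,r\rangle$.
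By a \textit{node} of $X$ we mean an occurrence of a subtree.
If a node exhausts $w$, so does its parent.
Hence $w$ is a clock iff $e_{w}(X)\geq 1$, and in that case $e_{w}(X)-1$ is the greatest depth of a node which exhausts $w$.
In particular $e_{\epsilon}(X)=H+1$.

\begin{lemma}\label{lem:pennies}
If $e_{w}(X)\geq 2$, then $e_{wi}(X)\geq e_{w}(X)-1$ for some bit $i$.
\end{lemma}
\pf
Let $u$ be a deepest node which exhausts $w$.
Its depth is $d=e_{w}(X)-1\geq 1$, so it has a sibling $u'$.
No node strictly below $u$ or $u'$ exhausts $w$.
For both bits $i$ and each node $z$ at or below $u$ or $u'$ we have
\[
s_{wi}(z)=s_{w}(z)\,i.
\]
This is clear at a leaf.
At an inner node both children have non-empty strings $s_{w}$, so by induction appending $i$ changes neither their first bits nor the winner.
In particular $s_{wi}(u)=i$.

If $u'$ also exhausts $w$, then $s_{wi}(u')=i$, and the parent of $u$ exhausts $wi$ whoever wins.
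Otherwise $s_{wi}(u')$ begins with a bit $j$ which does not depend on $i$.
Take $i=j$ if $u$ is a left child, and $i=1-j$ if it is a right child.
Then $u$ wins, and again its parent exhausts $wi$.
The parent has depth $d-1$, so $e_{wi}(X)\geq d$.
\eop

A given clock need not extend to a longer one.
However, it provides enough time to build a longer clock from scratch.

\begin{lemma}\label{lem:next}
There is a definable operation $\mathrm{Next}$ which sends each clock of length $n<H$ to a clock of length $n+1$.
\end{lemma}
\pf
Let $w$ be the given clock, and put $K:=n+2$ and $|a|_{K}:=\min\{a,K\}$.
With $w$ as a parameter, Lemma \ref{lem:loop} and composition allow us to repeat a definable operation $n+1$ or $K$ times.
We use this in four ways.

First, we can reverse a string of length at most $K$, by moving one bit at a time to a second string.
Two reversals append a bit to a string of length at most $n$.

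Second, given numerals for $a$ and $b$, repeat $K$ times the operation which decreases both if both are positive.
Write $a\preceq b$ if the first ends at $0$.
This happens iff $a\leq b$ and $a\leq K$.
Therefore
\begin{equation}\label{eq:compare}
a\preceq b\ \Rightarrow\ |a|_{K}\leq|b|_{K},\qquad\qquad
a\not\preceq b\ \Rightarrow\ |a|_{K}\geq|b|_{K}.
\end{equation}
Let $\max'(a,b)$ be $b$ if $a\preceq b$, and $a$ otherwise.

Third, define $e'_{v}$ like $e_{v}$, with $\max'$ in place of $\max$.
The numeral for $e'_{v}(X)$ is definable from $v$ and $w$ by Proposition \ref{prp:basic}.\ref{prp:basic4}.
Induction on $u$ and (\ref{eq:compare}) give $|e'_{v}(u)|_{K}=|e_{v}(u)|_{K}$.
For $|v|\leq n$ let
\[
E(v):=\left\{
\begin{array}{ll}
v1 & \mbox{if } e'_{v0}(X)\preceq e'_{v1}(X)\\
v0 & \mbox{otherwise.}
\end{array}
\right.
\]
Then $E$ is definable, and by (\ref{eq:compare})
\begin{equation}\label{eq:greedy}
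|e_{E(v)}(X)|_{K}=\max\{|e_{v0}(X)|_{K},|e_{v1}(X)|_{K}\}.
\end{equation}

Finally put $v_{j}:=E^{j}(\epsilon)$ and $\mathrm{Next}(w):=v_{n+1}$.
We claim that $e_{v_{j}}(X)\geq K-j$ for $j\leq n+1$.
For $j=0$ we have $H+1\geq K$, since $n<H$.
If the claim holds for some $j\leq n$, then $e_{v_{j}}(X)\geq 2$, and Lemma \ref{lem:pennies} with (\ref{eq:greedy}) gives the claim for $j+1$.
Thus $e_{v_{n+1}}(X)\geq 1$, and $v_{n+1}$ is a clock.
\eop

\begin{theorem}\label{th:height}
The function $x\mapsto\overline{\hgt(x)}$ is in {\sf SI}.
Moreover, for each definable $G$ and each polynomial $q$, the operation $a\mapsto G^{q(H)}(a)$ is definable.
\end{theorem}
\pf
The longer of two clocks $w,w'$ is definable: delete the first bit of $w'$, if there is one, $|w|$ times, and see whether anything is left.
So there is a sweep
\[
W(0)=\epsilon,\qquad W(\langle l,r\rangle)=\mathrm{Next}(\mbox{the longer of }W(l),W(r)).
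\]
For $\langle l,r\rangle\in\Sub(X)$ both $\hgt(l)$ and $\hgt(r)$ are below $H$.
By induction and Lemma \ref{lem:next}, $W(u)$ is a clock of length $\hgt(u)$.
Here `clock' always refers to the whole of $X$.
By Lemma \ref{lem:loop} with the clock $W(X)$, the operation $G^{H}$ is definable.
Nesting this construction multiplies exponents and composition adds them, which gives $G^{q(H)}$.

The same recursion can be run by {\bf (Safe Iteration)} on $x$ itself, with $\epsilon$ at constants and with $\mathrm{Next}$ applied to the longest of the values at the children.
Since $\hgt(x)\leq H$, it yields a clock of length $\hgt(x)$.
Use this clock to iterate the successor on $\bar{0}$.
\eop

\noindent
{\bf Remark}.
Over the algebra of binary trees, each {\sf SI} definition is a term of $RS^{-}_{1}$, since it uses only safe constructors, safe case distinctions, and folds of a normal variable with a safe result.
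So the height is also computable in the calculus of Danner and Royer.
\\

Call strings \textit{short} if their length is bounded by a fixed polynomial in $H$.
From now on numbers are written in binary.
For fixed $k$, the numbers below $N^{k}$ are short.

\begin{corollary}\label{cor:short}
Let $\varphi$ be a polynomial time computable function on strings and $q$ a polynomial.
Some definable operation agrees with $\varphi$ on all arguments of length at most $q(H)$.
\end{corollary}
\pf
Compute $\varphi$ in polynomial time on a machine with finitely many binary stacks, which hold its inputs and its output.
A configuration is a list consisting of a state and finitely many strings.
One step is definable by Proposition \ref{prp:basic}.\ref{prp:basic2}, and we let it fix the halting configurations.
Now apply Theorem \ref{th:height}.
\eop

\section{Names and tables}\label{sec:names}

A \textit{path} $\sigma$ of $X$ is a string which leads from the root to a node, with $0$ for left and $1$ for right.
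Let $X|\sigma$ be the subtree at that node.
Of two different paths to the same subtree, neither is a prefix of the other.
The \textit{name} $\alpha(u)$ of $u\in\Sub(X)$ is the leftmost path $\sigma$ with $X|\sigma=u$.
Thus $\alpha$ is injective, and there are $N$ names, each of length at most $H$.

A \textit{table} for $0$ is a list $[e]$.
A table for $\langle l,r\rangle$ is a list $[e,T_{l},T_{r}]$, where $T_{l},T_{r}$ are tables for $l,r$.
The entries $e$ are arbitrary trees.
A table $T$ for $X$ has an entry $T[\sigma]$ at each path $\sigma$.
Tables play the part of the restrictions $f\!\upharpoonright\!x$ in Arai's predicative function recursion \cite[Proposition 3.2]{Arai}.

\begin{proposition}\label{prp:table}
\begin{enumerate}
\item\label{prp:table1}
The look-up $(T,\sigma)\mapsto T[\sigma]$ is definable.
\item\label{prp:table2}
If $A$ is given by a sweep and $G$ is definable, then the table $T$ with $T[\sigma]=G(A(X|\sigma))$ for all paths $\sigma$ is definable.
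\end{enumerate}
\end{proposition}
\pf
\ref{prp:table}.\ref{prp:table1}.
Repeat $H$ times the operation which, if $\sigma\neq\epsilon$, deletes the first bit of $\sigma$ and passes to the corresponding subtable.
Then read the entry at the root.

\noindent
\ref{prp:table}.\ref{prp:table2}.
Apply Proposition \ref{prp:basic}.\ref{prp:basic4} to $B(0)=[G(A(0))]$ and $B(u)=[G(A(u)),B(l),B(r)]$ for $u=\langle l,r\rangle$.
\eop

A sweep does not know at which path it is working.
The next lemma shows that it can nevertheless know the name of the current subtree.

\begin{lemma}\label{lem:name}
The function $\alpha$ is given by a sweep.
\end{lemma}
\pf
The name $\alpha(0)$ is the path to the leftmost leaf.
It equals $\lambda(X)$ for the sweep $\lambda(0)=\epsilon$, $\lambda(\langle l,r\rangle)=0\lambda(l)$.
Fix a tree $\bot$ which is not a string.
For a table $T$ whose entries are again tables, consider the sweep
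\[
A_{T}(0)=\alpha(0),\qquad
A_{T}(\langle l,r\rangle)=\left\{
\begin{array}{ll}
\bot & \mbox{if $A_{T}(l)=\bot$ or $A_{T}(r)=\bot$}\\
T[A_{T}(l)][A_{T}(r)] & \mbox{otherwise.}
\end{array}
\right.
\]
Call $T$ \textit{$j$-correct} if $A_{T}(u)=\alpha(u)$ for all $u\in\Sub(X)$ of height at most $j$, and $A_{T}(u)=\bot$ for all others.
It suffices to define an $H$-correct table.
The table $T_{0}$ with $T_{0}[\sigma][\tau]=\bot$ for all $\sigma,\tau$ is definable and $0$-correct.

Let $T$ be $j$-correct.
For paths $\sigma,\tau$ define $\Phi(0):=\bot$ and
\[
\Phi(\langle l,r\rangle):=\left\{
\begin{array}{ll}
\epsilon & \mbox{if $A_{T}(l)=\sigma$ and $A_{T}(r)=\tau$}\\
0\Phi(l) & \mbox{otherwise, if $\Phi(l)\neq\bot$}\\
1\Phi(r) & \mbox{otherwise, if $\Phi(r)\neq\bot$}\\
\bot & \mbox{otherwise.}
\end{array}
\right.
\]
Let $\mathrm{Find}(\sigma,\tau):=\Phi(X)$, and let $\mathrm{Find}$ have the value $\bot$ when one of its arguments is $\bot$.
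Only short strings are compared here.
So $\mathrm{Find}$ is definable, with parameter $T$, by Corollary \ref{cor:short} and Proposition \ref{prp:basic}.\ref{prp:basic4}.
Two nested uses of Proposition \ref{prp:table}.\ref{prp:table2} now define from $T$ a table $T^{+}$ with
\[
T^{+}[\sigma][\tau]=\mathrm{Find}(A_{T}(X|\sigma),A_{T}(X|\tau)).
\]

We show that $T^{+}$ is $(j+1)$-correct by induction on $u\in\Sub(X)$.
The case $u=0$ is clear, so let $u=\langle l,r\rangle$.
If a child has height above $j+1$, then $A_{T^{+}}(u)=\bot$ by the induction hypothesis.
Otherwise the induction hypothesis gives
\[
A_{T^{+}}(u)=T^{+}[\alpha(l)][\alpha(r)]=\mathrm{Find}(A_{T}(l),A_{T}(r)).
\]
If a child has height $j+1$, this is $\bot$, as required.
If both have height at most $j$, it is $\mathrm{Find}(\alpha(l),\alpha(r))$.
Each value $A_{T}(z)$ is $\alpha(z)$ or $\bot$, and $\alpha$ is injective.
So the first clause for $\Phi$ applies exactly at the occurrences of $u$, and $\mathrm{Find}$ returns the leftmost of them, which is $\alpha(u)$.

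By Theorem \ref{th:height} we can apply $T\mapsto T^{+}$ to $T_{0}$ exactly $H$ times.
The result is $H$-correct.
\eop

In the next two lemmas $\chi(P)$ is $1$ if $P$ holds and $0$ otherwise.

\begin{lemma}\label{lem:sum}
If $G$ is definable and takes short numbers as values on names, then $\sum_{u\in\Sub(X)}G(\alpha(u))$ is definable.
\end{lemma}
\pf
Each prefix of a name is a name.
Indeed, let $\alpha(u)=\sigma\tau$.
If $\alpha(X|\sigma)$ lay to the left of $\sigma$, then $\alpha(X|\sigma)\tau$ would be a path to $u$ to the left of $\sigma\tau$.

Let $S(u)$ be the sum of $G(\sigma)$ over all names $\sigma$ which have $\alpha(u)$ as a prefix.
Then $S(0)=G(\alpha(0))$.
For $u=\langle l,r\rangle$, some name extends $\alpha(u)0$ iff $\alpha(u)0$ is itself a name, that is, iff $\alpha(u)0=\alpha(l)$.
The same holds on the right, and therefore
\[
S(u)=G(\alpha(u))+\chi(\alpha(l)=\alpha(u)0)\cdot S(l)+\chi(\alpha(r)=\alpha(u)1)\cdot S(r).
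\]
All these numbers are short, being sums of at most $N$ short numbers.
Hence $S(X)$ is definable by Lemma \ref{lem:name}, Corollary \ref{cor:short} and Proposition \ref{prp:basic}.\ref{prp:basic4}.
It is the required sum, since $\alpha(X)=\epsilon$.
\eop

\begin{lemma}\label{lem:array}
The number $N$ is definable, and so are a bijection $\iota$ from the names onto $\{0,\ldots,N-1\}$ and its inverse.
For each $k\geq 1$ there is a definable look-up $(T,i)\mapsto T(i)$ such that the following hold for each definable $G$.
\begin{enumerate}
\item
There is a definable tree $T$, called an {\rm array}, with $T(i)=G(i)$ for all $i<N^{k}$.
\item
If the values $G(i)$ are short numbers, then $\sum_{i<N^{k}}G(i)$ is definable.
\end{enumerate}
\end{lemma}
\pf
By Lemma \ref{lem:sum} we can define $N=\sum_{u}1$, and the number $\iota(\sigma)$ of names which precede $\sigma$ lexicographically.
Read $1\alpha(u)$ as a binary number.
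For $i<N$ the sum $\sum_{u}\chi(\iota(\alpha(u))=i)\cdot 1\alpha(u)$ has the expansion $1\iota^{-1}(i)$, so $\iota^{-1}$ is definable.

Taking digits in base $N$, we get a definable correspondence in both directions between numbers $i<N^{k}$ and $k$-tuples $(\sigma_{1},\ldots,\sigma_{k})$ of names.
Put $T(i):=T[\sigma_{1}]\cdots[\sigma_{k}]$.
The first assertion follows from $k$ nested uses of Proposition \ref{prp:table}.\ref{prp:table2} with $A=\alpha$, and the second from $k$ nested uses of Lemma \ref{lem:sum}.
\eop

\section{Ramified recursion and bounded recursion}\label{sec:bounded}

\begin{definition}
{\rm
A function $f$ on trees is \textit{bounded} if for some polynomial $q$ and all $\vec{x}$
\[
\sz(f(\vec{x}))\leq q(\sz(\vec{x}))\qquad\mbox{and}\qquad\hgt(f(\vec{x}))\leq q(\hgt(\vec{x})).
\]
The class {\sf BR} consists of the functions with a primitive recursive definition in which every function is bounded.
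}
\end{definition}

On words the two conditions merge into the single bound of Cobham.
A different Cobham-style class, on sets, is studied in \cite{CRSF}.

The first inequality of the next theorem is Arai's size bound \cite[Theorem 5.1]{Arai}, carried over to trees and to any number of tiers.
A bound of the same shape for $RS^{-}_{1}$ appears in \cite{DR12}.
The second corresponds to the length bound of \cite{BC} and the rank bound of \cite{BBF}.

\begin{theorem}\label{th:size}
Let $f$ have a {\sf GRSR} definition with value of tier $m$.
Among its arguments $\vec{y}$, let $\vec{x}$ be those of tier above $m$ and $\vec{a}$ those of tier $m$.
There is a polynomial $q_{f}$ such that
\begin{align*}
card(\Sub(f(\vec{y}))\setminus\Sub(\vec{a}))&\leq q_{f}(\sz(\vec{x})),\\
\hgt(f(\vec{y}))&\leq\hgt(\vec{a})+q_{f}(\hgt(\vec{x})).
\end{align*}
Consequently ${\sf GRSR}\subseteq{\sf BR}$.
\end{theorem}
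\pf
We use induction on the definition.
Put $n=\sz(\vec{x})$ and $t=\hgt(\vec{x})$.
\\
{\bf (Constructor)}, {\bf (Projection)}
Take $q_{f}=1$.
\\
{\bf (Cases)}
Replacing $c(\vec{z})$ by $\vec{z}$ enlarges neither $\Sub(\vec{x})$ nor $\Sub(\vec{a})$.
Take $q_{f}=\sum_{c}q_{h_{c}}$.
\\
{\bf (Composition)}
Let $f(\vec{y})=h(\vec{g}(\vec{y}))$ and $q=\sum_{i}q_{g_{i}}$.
If the value of $g_{i}$ has tier above $m$, then all the arguments which enter its bounds are among $\vec{x}$.
So these values together have size at most $n+q(n)$ and height at most $t+q(t)$.
The values of tier $m$ add at most $q(n)$ trees to $\Sub(\vec{a})$, and have height at most $\hgt(\vec{a})+q(t)$.
The values of lower tier do not enter the bounds for $h$.
Hence $q_{f}(n)=q(n)+q_{h}(n+q(n))$ works.
\\
{\bf (Recursion)}
Let $q=\sum_{j,c}q_{h_{j,c}}$.
The recursion argument is one of the $\vec{x}$.
List its subtrees as $u_{1},\ldots,u_{s}$, with $s\leq n$ and with each tree after its proper subtrees.
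Let $U_{i}$ be the union of $\Sub(\vec{a})$ and the sets of subtrees of the values of $\vec{f}$ at $u_{1},\ldots,u_{i}$.
In the step at $u_{i}$, the arguments of tier above $m$ lie in $\Sub(\vec{x})$, and those of tier $m$ lie in $U_{i-1}$, which is closed under subtrees.
So $card(U_{i}\setminus U_{i-1})\leq q(n)$.
Likewise, by induction on $i$, the values at $u_{i}$ have height at most $\hgt(\vec{a})+(\hgt(u_{i})+1)q(t)$.
Hence $q_{f}(n)=(n+1)q(n)$ works.

Thus each function in a {\sf GRSR} definition is bounded.
\eop

\begin{corollary}\label{cor:incomplete}
The function $x\mapsto\overline{\sz(x)}$ is not in {\sf GRSR}.
Hence {\sf GRSR} is incomplete for feasible structural recursions.
Nor does {\sf GRSR} contain any injection from trees into strings.
\end{corollary}
\pf
Take the complete binary tree of height $t$ and replace its leaves by the $2^{t}$ strings of length $t$.
The result has height at most $2t+1$ and size at least $2^{t}$, while $\hgt(\bar{n})=n$.
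So $x\mapsto\overline{\sz(x)}$ is not bounded, although it is computed by a feasible structural recursion \cite{DR22}.

For $t\geq 1$ there are at least $2^{2^{t-1}}$ binary trees of height at most $t$.
There are fewer than $2^{q(t)+1}$ strings of height at most $q(t)$.
So no injection into strings is bounded.
\eop

\subsection{Parallel evaluation of shared trees}

It remains to show ${\sf BR}\subseteq{\sf SI}$.
We pass through a machine model, the PRAM with concurrent reads and exclusive writes \cite{KR}.
Its processors run one fixed program and have finitely many registers each.

\begin{definition}
{\rm
A function $f$ is in {\sf PAR} if $\hgt(f(\vec{x}))$ is bounded by a polynomial in $\hgt(\vec{x})$, and some PRAM turns any reduced DAG for $\vec{x}$ into a DAG for $f(\vec{x})$ within the following resources.
With $n=\sz(\vec{x})+2$ and $t=\hgt(\vec{x})+2$, it uses $n^{O(1)}$ processors and cells, words of $O(\log n)$ bits, and $t^{O(1)}$ steps.
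}
\end{definition}

Since $\log n=O(t)$, subroutines which take time polylogarithmic in $n$ are affordable.

A DAG with $n^{O(1)}$ nodes whose roots denote trees of height $t'\leq t^{O(1)}$ can be \textit{reduced} within these resources.
First mark the nodes reachable from the roots, in at most $t'+1$ rounds.
Then start with all marked nodes equivalent.
In each round, separate two nodes if their labels differ or if two corresponding successors are already separated.
After $t'+1$ rounds the relation is stable, and equivalent nodes are exactly those which denote the same tree.
Keep the least node of each class, redirect edges and roots, and renumber by prefix sums.
Each round, including the test for stability, takes $O(\log n)$ steps.

\begin{lemma}\label{lem:BRPAR}
${\sf BR}\subseteq{\sf PAR}$.
\end{lemma}
\pf
The height bound holds by definition.
We construct the machine by induction on a definition in which each function is bounded.
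\\
{\bf (Constructor)}, {\bf (Projection)}
Add one node, or select one root.
\\
{\bf (Cases)}
Read the label $c$ of the first root, replace that root by its successors, reduce, and run the machine for $h_{c}$.
\\
{\bf (Composition)}
Run the machines for the $g_{i}$, reduce the disjoint union of their outputs, and run the machine for $h$.
Since the $g_{i}$ are bounded, the input of $h$ has size $n^{O(1)}$ and height $t^{O(1)}$.
\\
{\bf (Recursion)}
Give each subtree $u$ of the recursion argument its own block of processors and cells, in which reduced DAGs for $\vec{f}(u,\vec{y})$ will be stored.
In round $i=0,1,\ldots$ the blocks of all subtrees of height $i$ work in parallel.
These are the untreated nodes all of whose successors have been treated.
The block of $u=c(z_{1},\ldots,z_{k})$ copies the input DAG and the DAGs stored for $z_{1},\ldots,z_{k}$.
From them it forms a reduced DAG for the arguments of the $h_{j,c}$, runs the machines for these functions, and reduces the results.

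The functions $\vec{f}$ are bounded, and $\sz(z_{i},\vec{y})\leq n$ and $\hgt(z_{i},\vec{y})\leq t$.
So the arguments of the $h_{j,c}$ have size $n^{O(1)}$ and height $t^{O(1)}$, with exponents independent of the round.
There are at most $n$ blocks and at most $t$ rounds.
\eop

The next simulation follows Immerman's description of a parallel computation as the iteration of one definable update \cite{Immerman}.

\begin{lemma}\label{lem:PARSI}
${\sf PAR}\subseteq{\sf SI}$.
\end{lemma}
\pf
Let $f\in{\sf PAR}$.
We define the input of a PRAM, its run, and the tree denoted by its output.

\textit{Input}.
Number the subtrees $u$ of $X$ by $\iota(\alpha(u))$.
This gives a reduced DAG for $X$ whose labels and edges are definable.
Indeed, let $\sigma=\iota^{-1}(i)$, and let $T$ be the table with $T[\tau]=\alpha(X|\tau)$, which is definable by Lemma \ref{lem:name} and Proposition \ref{prp:table}.
Node $i$ denotes $0$ iff $\sigma=\alpha(0)$.
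Otherwise it denotes a pair, whose components are the nodes $\iota(T[\sigma 0])$ and $\iota(T[\sigma 1])$.

A PRAM converts this into a DAG for $\vec{x}$ as follows.
Suppose a node denotes a list $[\lceil c\rceil,y_{1},\ldots,y_{k}]$, where $k$ is the arity of $c$; this is seen by following boundedly many edges.
Such a node gets the label $c$, and the nodes of $y_{1},\ldots,y_{k}$ as successors.
Each other node gets the label $0$ and no successors.
By induction on $z\in\Sub(\vec{x})$, the old node of $z^{\flat}$ now denotes $z$.
The PRAM takes the old nodes of the $x_{i}^{\flat}$ as roots, reduces, and runs the machine for $f$.

Recall that $N\geq\max\{2,\sz(\vec{x})\}$ and $H\geq\hgt(\vec{x})$.
So there are $k$ and a polynomial $q$ such that the combined machine has at most $N^{k}$ processors and cells, stores only numbers below $N^{k}$, and halts within $q(H)$ steps.
We choose $q$ so that also $\hgt(f(\vec{x}))<q(H)$.

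\textit{Run}.
A configuration is a pair of arrays $P,M$.
The entry $P(i)$ is a short string coding the local state of processor $i$, and $M(j)$ is the content of cell $j$.
The initial configuration is definable by the above and Lemma \ref{lem:array}.

The address read by processor $i$ is a polynomial time function of $P(i)$.
Its next state, and its request to write a value $v_{i}$ into a cell $j_{i}$, if it makes one, are polynomial time functions of $P(i)$ and the value read.
All of these are definable from $P,M,i$ by Corollary \ref{cor:short}.
Since writes are exclusive, the next content of cell $j$ is
\[
\sum_{i<N^{k}}\chi(j_{i}=j)\cdot v_{i}\quad\mbox{if}\quad\sum_{i<N^{k}}\chi(j_{i}=j)>0,
\]
and is $M(j)$ otherwise.
By Lemma \ref{lem:array} the next configuration is definable from $P$ and $M$.
A halted configuration is left unchanged, so Theorem \ref{th:height} defines the final one.

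\textit{Output}.
The final memory describes a DAG for $f(\vec{x})$ with nodes numbered below $N^{k}$.
Define arrays of trees by $V_{0}(i)=0$ and
\[
V_{s+1}(i)=c(V_{s}(i_{1}),\ldots,V_{s}(i_{e}))
\]
if node $i$ has label $c$ and successors $i_{1},\ldots,i_{e}$, with $V_{s+1}(i)=0$ if $i$ is not a node.
The operation $V_{s}\mapsto V_{s+1}$ is definable by Lemma \ref{lem:array}.
By induction on $s$, if node $i$ denotes a tree of height below $s$, then $V_{s}(i)$ is that tree.
Hence $f(\vec{x})$ is the entry of $V_{q(H)}$ at the root, and it is definable by Theorem \ref{th:height}.
\eop

\begin{theorem}\label{th:main}
On each free algebra with finitely many constructors, including a constant and a constructor of arity at least two,
\[
{\sf SI}={\sf GRSR}={\sf BR}={\sf PAR}.
\]
In particular each function in {\sf GRSR} can be defined with two tiers and without simultaneous recursion.
\end{theorem}
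\pf
The inclusions ${\sf SI}\subseteq{\sf GRSR}\subseteq{\sf BR}\subseteq{\sf PAR}\subseteq{\sf SI}$ are Proposition \ref{prp:basic}.\ref{prp:basic1}, Theorem \ref{th:size}, Lemma \ref{lem:BRPAR} and Lemma \ref{lem:PARSI}.
\eop

For example, equality of trees is in {\sf SI}, since in a reduced DAG it is equality of roots.
So is $\sz(x)$ written in binary, in contrast with Corollary \ref{cor:incomplete}.

The height bound says nothing about predicates, that is, about functions with values $\bar{0},\bar{1}$.
For them the problem takes the following form.

\begin{corollary}\label{cor:NC}
The following are equivalent.
\begin{enumerate}
\item\label{cor:NC1}
${\sf P}={\sf NC}$.
\item\label{cor:NC2}
{\sf GRSR} contains each polynomial time computable function $f$ for which $\hgt(f(\vec{x}))$ is bounded by a polynomial in $\hgt(\vec{x})$.
\item\label{cor:NC3}
{\sf GRSR} contains each polynomial time computable predicate on trees.
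\end{enumerate}
\end{corollary}
\pf
Recall that {\sf NC} is the class of languages decided by PRAMs with polynomially many processors in polylogarithmic time \cite{KR}.

Assume (\ref{cor:NC1}), and let $f$ be as in (\ref{cor:NC2}).
The bits of the output DAG are decided in {\sf P}, hence in {\sf NC}.
They can all be computed in parallel in $(\log n)^{O(1)}\leq t^{O(1)}$ steps.
So $f\in{\sf PAR}={\sf GRSR}$.
Clearly (\ref{cor:NC2}) implies (\ref{cor:NC3}).

Assume (\ref{cor:NC3}), and let $L\in{\sf P}$.
Pad a string $s$ to $s10\cdots0$ of length $2^{d}$, with $d$ least, and index its bits $s_{\sigma}$ by the strings $\sigma$ of length $d$.
Let $B$ be the complete binary tree of height $d$ with the leaf at each path $\sigma$ replaced by $\langle\sigma,s_{\sigma}\rangle$.
Put $\nu(s):=\langle\bar{d},B\rangle$.
Then $\sz(\nu(s))\geq 2^{d}$ and $\hgt(\nu(s))=O(d+1)$.

The predicate $R=\{\nu(s):s\in L\}$ is polynomial time computable.
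Given $x$, read $d$ and reject if $2^{d}>\sz(x)$.
Otherwise read a candidate $s$ along the $2^{d}$ paths, rejecting if this fails, and check that $x=\nu(s)$ and $s\in L$.
Thus $R\in{\sf GRSR}={\sf PAR}$.
A reduced DAG for $\nu(s)$ can be built from $s$ with $2^{O(d)}$ processors in $(d+2)^{O(1)}$ steps, and the machine for $R$ runs on it within bounds of the same form.
Since $2^{d}\leq 2(|s|+1)$, we get $L\in{\sf NC}$.
\eop

\noindent
{\bf Remarks}.
\begin{enumerate}
\item
The class $B$ of \cite{BC}, read over trees, allows recursion steps to see the subtrees $z_{i}$, and allows substitution in normal arguments.
It contains {\sf SI}, and the induction of Theorem \ref{th:size} applies to it, with $q_{f}(n)=n$ for a projection on a normal argument.
So its functions without safe arguments also form the class of Theorem \ref{th:main}.

\item
Theorem \ref{th:main} explains the role of the extra primitive in \cite{DR22}.
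Ramified recurrence already has polynomially many memory cells in the size of its input, and knows that size in binary.
What it lacks is a loop whose length is the size rather than the height.

\item
The definition of the height in section \ref{sec:height} nests four iterations: the one computing $W$, the loop in $\mathrm{Next}$, the sweep for $e'_{v}$, and the comparison $\preceq$.
\\
{\bf Problem}.
Determine the least nesting depth of {\bf (Safe Iteration)} which suffices for the height.
\end{enumerate}

\end{document}
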